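# Stable polynomial division in the Drury–Arveson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Shalit's stable division problem: every graded module of vector polynomials has finitely many generators by which one can divide without loss in the Drury–Arveson norm. The same holds for an arbitrary polynomial module on balls of all but finitely many radii, and exceptional radii do occur. The main tool is a Gram operator, which becomes elliptic when Wronskians are taken as generators.

## 1. Introduction

Write $\mathcal P=\mathbb C[z_1,\dots,z_d]$, and let $\mathbb B$ denote the open unit ball of $\mathbb C^d$. For $\alpha\in\mathbb R$, let $A^2_\alpha$ be the space of holomorphic functions $f=\sum_\beta f_\beta z^\beta$ on $\mathbb B$ with
$$\|f\|_\alpha^2:=\sum_\beta\frac{|f_\beta|^2}{(|\beta|+1)^{d+\alpha}}\,\frac{\beta!}{|\beta|!}<\infty .$$
For $\alpha=-d$ this is the Drury–Arveson space $H^2_d$. Up to equivalence of norms, it is the Hardy space for $\alpha=-1$, and the Bergman space with weight $(1-|z|^2)^\alpha$ for $\alpha>-1$. We use the same notation for $\mathbb C^r$-valued functions. The space $A^2_\alpha(R\mathbb B)$ is defined by the norm $\|f(R\,\cdot)\|_\alpha$.

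Generators $f_1,\dots,f_L$ of a submodule $M\subset\mathcal P^r$ are called *stable* in $A^2_\alpha$ if there is a constant $C$ such that every $h\in M$ can be written as
$$h=\sum_i a_if_i,\qquad a_i\in\mathcal P,\qquad \sum_i\|a_if_i\|_\alpha\le C\|h\|_\alpha. \tag{1}$$
The closure of $M$ is then the algebraic sum of the closures of the cyclic modules $\mathcal Pf_i$.

Stability depends on the generators. For instance, take $f_1=z_1^2+z_2z_3$, $f_2=z_2$ and $h=z_1^2z_3^n$. Then $a_1f_1$ must contain the monomial $z_2z_3^{n+1}$, whose norm is $\sqrt{(n+1)/2}\,\|h\|_\alpha$. The following question goes back to Shalit [15], who introduced the notion. Biswas and Shalit [1] took it up for non-homogeneous ideals.

**Stable Division Problem.** *Does every graded submodule of $\mathcal P^r$ have a finite set of generators that is stable in $H^2_d$? Does every submodule?*

Stable generators were found by Shalit [15] for ideals generated by monomials or by linear forms, and for homogeneous ideals with $d=2$. Biswas and Shalit [1] found them for quasi-homogeneous ideals with $d=2$. Here $M$ is *quasi-homogeneous* if it is invariant under $\sum_jn_jz_j\partial_j$ for some positive integers $n_j$, and *graded* if one can take all $n_j=1$. Kennedy [14] studied the related question of when a sum of submodules is closed. Wang [17] obtained an asymptotic variant of (1) in the Bergman space, under regularity assumptions on the zero set.

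Shalit showed that stable division for a graded module implies the Arveson–Douglas essential normality conjecture for it. That conjecture has recently been proved by Bruce and Dor-On [4] and by Ding, Fang and Tang [6], and essential normality of all polynomial submodules is proved in [7]. The papers [6], [7] use division estimates in which the coefficient vector is measured in auxiliary metrics. To our knowledge, the termwise estimate (1) has remained open, even for homogeneous ideals in three variables. It is a strictly stronger property than essential normality, as part (c) below shows.

Our main result answers both questions.

**Main Theorem.** *Every submodule $M\subset\mathcal P^r$ has a finite set of generators with the following two properties.*

(a) *If $M$ is graded, or more generally quasi-homogeneous, they are stable in $A^2_\alpha$ for every $\alpha\in\mathbb R$.*

(b) *For arbitrary $M$, and all $R>0$ outside a finite set depending only on $M$, they are stable in $A^2_\alpha(R\mathbb B)$ for every $\alpha\in\mathbb R$.*

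*On the other hand:*

(c) *For $d\ge4$ there is a prime ideal in $\mathcal P$ that has no stable generators in $A^2_\alpha$ for any $\alpha>-d-1$.*

In (a), the constant $C$ can even be chosen independently of the coefficients of the polynomials defining $M$ (Theorem 8).

The passage between different values of $\alpha$ comes from Engliš and Eschmeier [10]. They describe a quotient module by the operator $T$ of restriction to a smooth variety, with weights chosen so that $T$ has order zero, and they prove that the Gram operator $TT^*$ is elliptic. The value of $\alpha$ then plays no role: the different norms are related by elliptic generalized Toeplitz operators, and commutators with these have lower order. At the end of [10] they observe that this makes a certain sum of quotient modules closed.

We study an analogous Gram operator for the division map $(a_i)\mapsto\sum a_if_i$. The symbol calculus of [3] is not available, since $M$ may have arbitrary singularities. Its place is taken by limits of rescalings. These go back to Hörmander's localizations at infinity [13, Chapter X], and they are used for ideals in [4] and [7]. The new point is that the division map becomes elliptic when the $f_i$ are suitable Wronskians.

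The generators and their limits are constructed in Section 2, and the weighted spaces in Section 3. In Section 4 we invert the Gram operator for large $\alpha$. Parts (a) and (b) of the Main Theorem are proved in Section 5, and part (c) in Section 6.

## 2. Wronskians and limit modules

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. In this section $\|g\|$ is the Euclidean norm of the coefficients of $g$. A family of polynomials is *bounded* if both degrees and norms are bounded.

Fix a nonzero submodule $M\subset\mathcal P^r$ and integers $s_1,\dots,s_r$, called the *shifts*. For $a\in\mathbb C^d$ and $\lambda>0$ put
$$g_{a,\lambda}(X):=\big(\lambda^{s_i}g_i(a+\lambda X)\big)_{i=1}^r,\qquad M_{a,\lambda}:=\{g_{a,\lambda}:g\in M\}.$$
The number $H(n):=\dim(M_{a,\lambda}\cap\mathcal P_n^r)$ does not depend on $a$ and $\lambda$.

Let $\mathcal X$ be the set of all sequences of subspaces $V_n\subset\mathcal P_n^r$, $n\ge0$, with $\dim V_n=H(n)$ and $\mathcal P_1V_n\subset V_{n+1}$. It is closed in a product of Grassmannians, hence compact. It contains each sequence $(M_{a,\lambda}\cap\mathcal P_n^r)_n$. We start with a standard fact.

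**Proposition 1.** *There are $m$ and constants $C_n$, depending only on $d,r,H$, with the following property. If $(V_n)\in\mathcal X$, $n\ge m$ and $g\in V_n$, then*
$$g=\sum_{|\beta|\le n-m}X^\beta g_\beta,\qquad g_\beta\in V_m,\qquad\|g_\beta\|\le C_n\|g\|.$$

*Proof.* Homogenization identifies $\mathcal X$ with the set of graded submodules of $\mathbb C[X_0,\dots,X_d]^r$ with Hilbert function $H$. Only finitely many of them are generated by monomials. Otherwise a diagonal argument would give a sequence of distinct ones that is eventually constant in each degree. Its limit is finitely generated, so it is contained in all late terms. Having the same Hilbert function, it equals them, a contradiction.

Let $m$ bound the degrees of the generators of these monomial modules. The initial module of any member of $\mathcal X$, for a fixed monomial order, is one of them. Hence every member is generated in degrees at most $m$, and the multiplication map $\mathcal P_{n-m}\otimes V_m\to V_n$ is onto. A surjective map of vector bundles over the compact space $\mathcal X$ has uniformly bounded right inverses. $\square$

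Choose a basis $e_1,\dots,e_N$ of $M\cap\mathcal P_m^r$. An *index* is a pair $\iota=(\beta,i)$ with $|\beta|\le m$ and $1\le i\le r$. Its *order* is $|\iota|:=|\beta|+s_i$, and the order of a tuple of indices is the sum of their orders. Put $D_\iota g:=\partial^\beta g_i$, and let $D_\iota e$ be the row $(D_\iota e_1,\dots,D_\iota e_N)$.

For $A=(\iota_1,\dots,\iota_N)$ and $B=(\iota_1,\dots,\iota_{N-1})$ define
$$W_A:=\det\begin{pmatrix}D_{\iota_1}e\\ \vdots\\ D_{\iota_N}e\end{pmatrix},\qquad
F_B(y,z):=\det\begin{pmatrix}D_{\iota_1}e(y)\\ \vdots\\ D_{\iota_{N-1}}e(y)\\ e(z)\end{pmatrix},\qquad f_B(z):=F_B(z,z).$$
The second determinant is expanded along its last row, whose entries are vectors. Thus $f_B\in M$, and the $i$-th component of $f_B$ is $W_{(B,(0,i))}$. The $f_B$, formed with zero shifts, will be the generators in the Main Theorem.

Put
$$w(a,\lambda):=\Big(\sum_A\lambda^{2|A|}|W_A(a)|^2\Big)^{1/2}.$$
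This is positive, because the functionals $g\mapsto D_\iota g(a)$ separate the points of $\mathcal P_m^r$.

Let $\Phi$ be the matrix with columns $f_B$, and let $\Phi_{a,\lambda}$ be the matrix with columns $w(a,\lambda)^{-1}\lambda^{|B|}(f_B)_{a,\lambda}$. We give the domain of $\Phi$ the shifts $-|B|$, so that
$$(\Phi b)_{a,\lambda}=w(a,\lambda)\,\Phi_{a,\lambda}\,b_{a,\lambda}. \tag{2}$$

**Proposition 2.** (a) *The polynomials $w(a,\lambda)^{-1}\lambda^{|A|}W_A(a+\lambda X)$ form a bounded family. In particular, so do the entries of $\Phi_{a,\lambda}$.*

(b) *For each $n$ there are $n'$ and $C$ such that every $g\in M_{a,\lambda}\cap\mathcal P_n^r$ equals $\Phi_{a,\lambda}b$ for some $b$ with $\deg b\le n'$ and $\|b\|\le C\|g\|$. In particular, the $f_B$ generate $M$.*

*All bounds depend only on $d,r,H$ and $n$.*

*Proof.* A first derivative of the row $D_\iota e$ is either zero or a row $D_{\iota'}e$ with $|\iota'|=|\iota|+1$. Consequently
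$$\partial^\beta W_A=\sum_{|A'|=|A|+|\beta|}c_{A\beta A'}W_{A'},\qquad
\partial_y^\beta F_B=\sum_{|B'|=|B|+|\beta|}c_{B\beta B'}F_{B'}, \tag{3}$$
with integer coefficients that do not depend on the $e_k$. The first identity bounds the Taylor coefficients of the polynomials in (a), and their degrees are at most $mN$.

For (b), Proposition 1 allows us to assume $n=m$. Expand $F_B(y,z)$ in powers of $y-z$, using (3), and set $y=a$, $z=a+\lambda X$. This gives the finite sum
$$\lambda^{|B|}\,F_B(a,\cdot)_{a,\lambda}=\sum_{\beta,B'}c_{B\beta B'}\frac{(-X)^\beta}{\beta!}\,\lambda^{|B'|}(f_{B'})_{a,\lambda}
=w(a,\lambda)\,\Phi_{a,\lambda}b_B, \tag{4}$$
where the polynomial vector $b_B$ is independent of $a$, $\lambda$ and the $e_k$.

Now let $g=h_{a,\lambda}$ with $h\in M\cap\mathcal P_m^r$. Choose $A=(\iota_1,\dots,\iota_N)$ for which $\lambda^{|A|}|W_A(a)|$ is largest, and let $B_k$ be $A$ with $\iota_k$ omitted. Cramer's rule gives
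$$W_A(a)\,h(z)=\sum_{k=1}^N\pm D_{\iota_k}h(a)\,F_{B_k}(a,z).$$
Since $\lambda^{|\iota|}D_\iota h(a)=D_\iota g(0)$, it follows from (4) that
$$g=\Phi_{a,\lambda}\Big(\frac{w(a,\lambda)}{\lambda^{|A|}W_A(a)}\sum_k\pm D_{\iota_k}g(0)\,b_{B_k}\Big).$$
The fraction is bounded by the choice of $A$. $\square$

We now iterate the construction. Start with $M_0=M$, $r_0=r$ and zero shifts. For $1\le j\le d+3$, let
$$\Phi_j:\mathcal P^{r_j}\to\mathcal P^{r_{j-1}}\qquad\text{and}\qquad w_j$$
be the matrix and the function made from $M_{j-1}$. Put $M_j:=\operatorname{Ker}\Phi_j$, with the shifts prescribed before (2). If $M_{j-1}=0$, take $r_j=0$ and $w_j=1$.

Every sequence $(a_\nu,\lambda_\nu)$ has a subsequence along which two things happen. Each $\Phi_{j,\nu}:=(\Phi_j)_{a_\nu,\lambda_\nu}$ converges to a polynomial matrix $\Phi_j^0$, and $(M_{a_\nu,\lambda_\nu}\cap\mathcal P_n^r)_n$ converges to some $(V_n)\in\mathcal X$. We call $J:=\bigcup_nV_n$ a *limit module* of $M$. The matrices $\Phi_j^0$ play the role of symbols, and the next statement is their ellipticity.

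**Corollary 3.** *As maps of polynomial modules, $\operatorname{Ran}\Phi_1^0=J$ and $\operatorname{Ker}\Phi_j^0=\operatorname{Ran}\Phi_{j+1}^0$ for $1\le j\le d+2$.*

*Proof.* By Proposition 2, $\operatorname{Ran}\Phi_j^0$ is the set of limits of bounded convergent sequences $g_\nu\in(M_{j-1})_{a_\nu,\lambda_\nu}$. For $j=1$ this set is $J$.

Clearly $\Phi_j^0\Phi_{j+1}^0=0$. Conversely, let $\Phi_j^0b=0$. Then $\Phi_{j,\nu}b\to0$, so Proposition 2(b) gives $b_\nu\to0$ of bounded degree with $\Phi_{j,\nu}b_\nu=\Phi_{j,\nu}b$. By (2), $b-b_\nu\in(M_j)_{a_\nu,\lambda_\nu}$. Hence $b\in\operatorname{Ran}\Phi_{j+1}^0$. $\square$

Write $\partial_v=\sum_jv_j\partial/\partial X_j$. We say that $M$ is *transversal at* $p\ne0$ if every limit module $J$ obtained with $a_\nu\to p$ and $\lambda_\nu\to0$ satisfies
$$\partial_vJ\subset J\quad\text{for some }v\text{ with }\langle v,p\rangle\ne0. \tag{5}$$
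This replaces the assumption in [10] that a manifold meets the sphere transversally. The proof of (b) below adapts the argument of [7, Theorem 3.1].

**Proposition 4.** (a) *A quasi-homogeneous module is transversal at every $p\neq0$.*

(b) *For any $M$, the points at which $M$ is not transversal lie on finitely many spheres centered at the origin.*

*Proof.* (a) The module $M_{a,\lambda}$ is invariant under $\sum_jn_j(a_j+\lambda X_j)\partial/\partial X_j$. In the limit we get (5) with $v=(n_jp_j)_j$.

(b) Let $\mathrm{Gr}$ be the Grassmannian of $N$-planes in $\mathcal P_m^r$. Let $\Gamma\subset\mathbb C^d\times\mathbb R\times\mathrm{Gr}$ be the graph of
$$(a,\lambda)\mapsto M_{a,\lambda}\cap\mathcal P_m^r,\qquad\lambda>0.$$
Let $Z$ be the set of points $(p,0,V)\in\overline\Gamma$ such that $\partial_vV\subset V$ implies $\langle v,p\rangle=0$. A limit module is generated by its space $V_m$. So every point where $M$ is not transversal is the first coordinate of a point of $Z$.

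The sets $\Gamma$ and $Z$ are semialgebraic. Hence $\overline\Gamma$ has a finite Whitney stratification, with connected strata, in which both are unions of strata [2, §9.7]. It suffices to show that $|p|$ is constant on each stratum $S\subset Z$.

Let $(v,0,\dot V)$ be tangent to $S$ at $(p,0,V)$. This point lies in the closure of a stratum contained in $\Gamma$. By Whitney's condition (a), the vector is a limit of vectors $(v_\nu,\mu_\nu,\dot V_\nu)$ tangent to $\Gamma$ at points $(a_\nu,\lambda_\nu,V^\nu)\to(p,0,V)$. Differentiating $g(a+\lambda X)$ in $a$ and $\lambda$ shows that
$$\lambda_\nu\dot V_\nu\in\operatorname{Hom}(V^\nu,\mathcal P_m^r/V^\nu)$$
is induced by the operator $\partial_{v_\nu}+\mu_\nu\sum_jX_j\,\partial/\partial X_j$. As $\lambda_\nu$ and $\mu_\nu$ tend to zero, we obtain $\partial_vV\subset V$. Therefore $\langle v,p\rangle=0$, and the differential of $|p|^2$ vanishes on $S$. $\square$

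## 3. Weighted Bergman spaces and local division

Put $\rho(z)=1-|z|^2$. Give $\mathbb B$ the complete Kähler metric $\theta=-i\partial\bar\partial\log\rho$, and denote its balls by $D(a,\varepsilon)$. For $a\in\mathbb B$ choose a unitary $U_a$ that maps $(|a|,0,\dots,0)$ to $a$, and set
$$\psi_a(\zeta):=a+U_a\big(\rho(a)\zeta_1,\sqrt{\rho(a)}\,\zeta'\big),\qquad\zeta=(\zeta_1,\zeta').$$
Then
$$\rho(\psi_a(\zeta))/\rho(a)=1-2|a|\operatorname{Re}\zeta_1-\rho(a)|\zeta_1|^2-|\zeta'|^2. \tag{6}$$
It follows that on a fixed neighborhood of $\zeta=0$ the metrics $\psi_a^*\theta$ are uniformly comparable to the Euclidean one.

Let $\Omega_j(z)$ be the diagonal $r_j\times r_j$ matrix with entries
$$\rho(z)^{s_i/2}\prod_{l=1}^jw_l\big(z,\sqrt{\rho(z)}\big),$$
where the $s_i$ are the shifts of $\mathcal P^{r_j}$. In particular $\Omega_0=I$. The definitions give
$$\Omega_{j-1}(a)\,\Phi_j(a+\lambda X)\,\Omega_j(a)^{-1}=(\Phi_j)_{a,\lambda}(X),\qquad\lambda=\sqrt{\rho(a)}. \tag{7}$$
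By Proposition 2(a), therefore,
$$\big|\Omega_{j-1}\,(\partial^\beta\Phi_j)\,\Omega_j^{-1}\big|\le C\rho^{-|\beta|/2}\quad\text{on }\mathbb B. \tag{8}$$

Let $\omega$ be any diagonal entry of any $\Omega_j$. By (6) and Proposition 2(a), the functions $\omega(\psi_a(\zeta))^2/\omega(a)^2$ are bounded in $C^2$ near $\zeta=0$, uniformly in $a$. They equal $1$ at $\zeta=0$. Hence
$$|d\log\omega|_\theta+|\partial\bar\partial\log\omega|_\theta\le C. \tag{9}$$
So $\omega$ changes only by a bounded factor on balls of fixed $\theta$-radius. Integrating (9) along a ray, we also get $\kappa\ge0$ such that
$$\omega(z)\le C\big(\rho(tz)/\rho(z)\big)^\kappa\,\omega(tz),\qquad0\le t\le1. \tag{10}$$

Let $E^j_\gamma$ be the Hilbert space of holomorphic maps $b:\mathbb B\to\mathbb C^{r_j}$ with
$$\|b\|^2_{j,\gamma}:=\int_{\mathbb B}|\Omega_jb|^2\rho^\gamma\,dV<\infty,$$
where $dV$ is Lebesgue measure. For $\gamma>-1$ we have $E^0_\gamma=A^2_\gamma$, with equivalent norms. By (8), $\Phi_j:E^j_\gamma\to E^{j-1}_\gamma$ is bounded.

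To pass between different exponents we use the operators
$$\Lambda_\tau:=\tau+\mathcal N,\qquad\mathcal N:=\sum_jz_j\partial_j,\qquad\tau\ge1.$$
They are bijections of $\mathcal P$, and $\Lambda_\tau^k:A^2_\alpha\to A^2_{\alpha+2k}$ is an isomorphism. Also,
$$\Lambda_\tau^{-1}b(z)=\int_0^1t^{\tau-1}b(tz)\,dt. \tag{11}$$

**Proposition 5.** *Let $\gamma>2\kappa+1$. Then the polynomials are dense in $E^j_\gamma$, and the norm of $\Lambda_\tau^{-1}:E^j_\gamma\to E^j_{\gamma-1}$ tends to zero as $\tau\to\infty$.*

*Proof.* We may treat one component, with weight $\omega$. By (10), $\omega^2\rho^\gamma$ is bounded. Hence functions holomorphic near $\overline{\mathbb B}$ are norm limits of polynomials. Again by (10), the dilates $b(t\,\cdot)$, $\frac12\le t<1$, of any $b\in E^j_\gamma$ are bounded in norm. They therefore converge weakly to $b$, which proves density.

For $|\xi|=1$ put $G(y)=y^\kappa(\omega|b|)((1-y)\xi)$. For $0<x\le\frac12$, (10) and (11) give
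$$(\omega|\Lambda_\tau^{-1}b|)((1-x)\xi)\le Cx^{-\kappa}\int_x^1G(y)\,dy .$$
Apply Hardy's inequality
$$\int_0^1x^{\mu-2}\Big(\int_x^1G\Big)^2dx\le\frac4{(\mu-1)^2}\int_0^1x^\mu G^2\,dx,\qquad\mu=\gamma-2\kappa>1,$$
and integrate in $\xi$. On $|z|\le\frac12$, use the mean value estimate for $b$. We find that $\|\Lambda_\tau^{-1}b\|_{j,\gamma-2}\le C\|b\|_{j,\gamma}$, uniformly in $\tau$.

On a compact ball $\{\rho\ge\varepsilon\}$, (11) gives $\omega|\Lambda_\tau^{-1}b|\le C_\varepsilon\tau^{-1}\|b\|_{j,\gamma}$. Splitting the integral at $\rho=\varepsilon$, we obtain
$$\|\Lambda_\tau^{-1}b\|^2_{j,\gamma-1}\le\big(C\varepsilon+C'_\varepsilon\tau^{-2}\big)\|b\|^2_{j,\gamma}$$
for every $\varepsilon>0$. $\square$

Call a holomorphic vector function *locally divisible* by $\Phi_j$ if each of its germs is $\Phi_j$ times a holomorphic germ. The rings of holomorphic germs are flat over $\mathcal P$. So a holomorphic function annihilated by $\Phi_j$ is locally divisible by $\Phi_{j+1}$.

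We shall use Douady's theorem on privileged neighborhoods [8, §7] in the following form. For compact $K$, let $B(K)$ be the Banach space of continuous functions on $K$ that are holomorphic in its interior. Suppose that
$$0\to\mathcal O^{k_n}\to\dots\to\mathcal O^{k_1}\to\mathcal O^{k_0}$$
is an exact sequence of analytic sheaves near $0\in\mathbb C^d$. Then there are arbitrarily small compact convex neighborhoods $K$ of $0$ for which the induced sequence of the spaces $B(K)^{k_i}$ is exact and its last map has closed range.

**Proposition 6.** *Let $M$ be transversal at every point of $\partial\mathbb B$, and let $1\le j\le d+2$ and $0<\varepsilon\le1$. There are $\delta\in(0,\varepsilon)$ and $C$ with the following property. For every $a\in\mathbb B$ and every bounded holomorphic $g$ on $D(a,\varepsilon)$ that is locally divisible by $\Phi_j$, there is a holomorphic $b$ on $D(a,\delta)$ with*
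$$\Phi_jb=g,\qquad\sup_{D(a,\delta)}|\Omega_jb|\le C\sup_{D(a,\varepsilon)}|\Omega_{j-1}g|.$$

*Proof.* Suppose that the assertion fails at points $a_\nu$ with $\delta=1/\nu$ and $C=\nu$. Put $\lambda_\nu=\sqrt{\rho(a_\nu)}$. After passing to a subsequence, $a_\nu\to p$, $U_{a_\nu}\to U$, $\lambda_\nu\to\lambda$, and Corollary 3 applies. By (7),
$$\Psi_{l,\nu}(\zeta):=\Omega_{l-1}(a_\nu)\,\Phi_l(\psi_{a_\nu}(\zeta))\,\Omega_l(a_\nu)^{-1}\longrightarrow\Psi_l(\zeta):=\Phi_l^0\big(U(\lambda\zeta_1,\zeta')\big).$$
We claim that
$$\operatorname{Ker}\Psi_j=\operatorname{Ran}\Psi_{j+1}\quad\text{over }\mathcal P. \tag{12}$$

If $\lambda>0$, this is Corollary 3. If $\lambda=0$, then $|p|=1$, and we must show that exactness survives restriction to the hyperplane $\ell(X):=\langle X,p\rangle=0$.

First, $\ell$ is not a zero divisor on $\operatorname{Coker}\Phi_j^0$. For $j\ge2$, this cokernel embeds in a free module by Corollary 3. For $j=1$, take $v$ as in (5) with $\ell(v)=1$, and linear coordinates $(\ell,Y)$ in which $\partial_v=\partial/\partial\ell$. Repeated differentiation shows that the top coefficient of any $\sum_k g_k(Y)\ell^k\in J$ lies in $J$. By induction all the coefficients do. So $\mathcal P^r/J$ has the form $Q[\ell]$ for a $\mathbb C[Y]$-module $Q$, and multiplication by $\ell$ is injective on it.

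Now suppose that $\Phi_j^0b=\ell g$. By what we have just shown, $g=\Phi_j^0b'$ for some $b'$. Then $b-\ell b'\in\operatorname{Ran}\Phi_{j+1}^0$. This proves (12).

By flatness and the syzygy theorem, the pair $\Psi_j,\Psi_{j+1}$ extends to a finite free resolution near $0$. Choose $K$ from Douady's theorem so small that $\psi_a(K)\subset D(a,\varepsilon)$ for all $a$. By the open mapping theorem there is $C_0$ such that for each $b\in B(K)^{r_j}$ one can find $c\in B(K)^{r_{j+1}}$ with
$$\|b-\Psi_{j+1}c\|_K\le C_0\|\Psi_jb\|_K,\qquad\|c\|_K\le C_0\|b\|_K .$$

We finish with the usual perturbation argument for exact sequences (compare [16]). Given $g$ on $D(a_\nu,\varepsilon)$, put $\tilde g=\Omega_{j-1}(a_\nu)\,g\circ\psi_{a_\nu}$. By Cartan's Theorem B, the equation $\Psi_{j,\nu}b=\tilde g$ has a solution in $B(K)^{r_j}$. If $b$ is one and $c$ is as above, then $b-\Psi_{j+1,\nu}c$ is another. For large $\nu$, independently of $g$ and $b$, its norm is at most
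$$C_0\|\tilde g\|_K+\tfrac12\|b\|_K .$$
So the infimum of the norms of solutions is at most $2C_0\|\tilde g\|_K$.

The set $\psi_a(K)$ contains $D(a,\delta_0)$ for some $\delta_0>0$ independent of $a$. In view of (9), the assertion therefore holds at $a_\nu$, for all large $\nu$, with fixed constants. This is a contradiction. $\square$

## 4. The case of large weights

We now invert the Gram operator when the exponent is large enough for $\bar\partial$-methods to apply. The passage from local to global division follows the pattern of Hörmander [12].

We need the following form of the $L^2$ existence theorem. It is [5, Théorème 4.1], applied to $dz_1\wedge\dots\wedge dz_d\wedge v$. Let $\varphi$ be smooth on $\mathbb B$ with $i\partial\bar\partial\varphi\ge\theta$, and let $v$ be a $\bar\partial$-closed $(0,q)$-form, $q\ge1$. If the right-hand side below is finite, there is a form $y$ with
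$$\bar\partial y=v,\qquad\int_{\mathbb B}|y|_\theta^2e^{-\varphi}dV\le\int_{\mathbb B}|v|_\theta^2e^{-\varphi}dV. \tag{13}$$
By (9), we can fix $\gamma_0>2\kappa+1$ such that (13) applies to $e^{-\varphi}=\omega^2\rho^\gamma$ for all our weights $\omega$ and all $\gamma\ge\gamma_0$.

**Theorem 7.** *Let $M$ be transversal at every point of $\partial\mathbb B$, and let $\gamma\ge\gamma_0$. Then the Gram operator*
$$\Phi_1^*\Phi_1+\Phi_2\Phi_2^*$$
*of the complex $E^2_\gamma\to E^1_\gamma\to E^0_\gamma$ is invertible on $E^1_\gamma$.*

*Proof.* Let $j\in\{1,2\}$, and let $g\in E^{j-1}_\gamma$ be locally divisible by $\Phi_j$. We first find $b\in E^j_\gamma$ with
$$\Phi_jb=g,\qquad\|b\|_{j,\gamma}\le C\|g\|_{j-1,\gamma}. \tag{14}$$

Put $\varepsilon_{-1}=2$. For $0\le q\le d$, let $\varepsilon_q$ be the radius $\delta$ given by Proposition 6 for $\Phi_{j+q}$ and $\varepsilon=\varepsilon_{q-1}/2$. Put $\eta=\varepsilon_d/4$, and choose a maximal $\eta/2$-separated set $\{a_i\}$ for the metric $\theta$. The balls $D(a_i,2)$ have bounded overlap. There is a smooth partition of unity $\{\chi_i\}$, subordinate to the balls $D(a_i,\eta)$, with $|d\chi_i|_\theta\le C$.

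Consider the ordered tuples $\sigma=(i_0,\dots,i_q)$, $0\le q\le d$, for which the balls $D(a_{i_l},\eta)$ have a common point. We construct holomorphic maps $c_\sigma:D(a_{i_0},\varepsilon_q)\to\mathbb C^{r_{j+q}}$ such that
$$\Phi_jc_{i_0}=g,\qquad\Phi_{j+q}c_{i_0\dots i_q}=\sum_{l=0}^q(-1)^lc_{i_0\dots\widehat{i_l}\dots i_q}\quad(q\ge1), \tag{15}$$
and
$$\sup|\Omega_{j+q}c_\sigma|\le C\sup_{D(a_{i_0},1)}|\Omega_{j-1}g|. \tag{16}$$
For $q=0$ this is Proposition 6. For $q\ge1$, the alternating sum in (15) is defined on $D(a_{i_0},\varepsilon_{q-1}/2)$. By the preceding step it is annihilated by $\Phi_{j+q-1}$. So it is locally divisible by $\Phi_{j+q}$, and Proposition 6 applies again. The sum involves data centered at both $a_{i_0}$ and $a_{i_1}$. To be exact, each step therefore enlarges the radius $1$ on the right of (16) by at most $2\eta$. Since $\eta\le2^{-d}/4$, the radius stays below $3/2$, and we read (16) with that radius from now on.

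Define vector-valued $(0,q)$-forms on $\mathbb B$ by
$$u_q:=\sum_\sigma c_\sigma\,\chi_{i_0}\,\bar\partial\chi_{i_1}\wedge\dots\wedge\bar\partial\chi_{i_q}.$$
Since $\sum\chi_i=1$ and $\sum\bar\partial\chi_i=0$, (15) gives
$$\Phi_ju_0=g,\qquad\Phi_{j+q}u_q=\bar\partial u_{q-1}\quad(1\le q\le d).$$
By (16), (9), the mean value inequality and bounded overlap,
$$\int_{\mathbb B}|\Omega_{j+q}u_q|_\theta^2\,\rho^\gamma dV\le C\sum_i\int_{D(a_i,2)}|\Omega_{j-1}g|^2\rho^\gamma dV\le C\|g\|^2_{j-1,\gamma}. \tag{17}$$

By descending induction we now replace $u_q$ with a $\bar\partial$-closed form $v_q$ that satisfies $\Phi_{j+q}v_q=\Phi_{j+q}u_q$ and a bound of the type (17). Take $v_d=u_d$, which is closed because of its degree. Given $v_q$ with $q\ge1$, solve $\bar\partial y=v_q$ componentwise by (13), and put
$$v_{q-1}:=u_{q-1}-\Phi_{j+q}\,y .$$
This form is closed, and it has the required image because $\Phi_{j+q-1}\Phi_{j+q}=0$. The bound follows from (8). Finally, $b=v_0$ is holomorphic and satisfies (14).

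Now let $x\in E^1_\gamma$, and write $x=x'+x''$ with $x'\in\operatorname{Ker}\Phi_1$ and $x''\perp\operatorname{Ker}\Phi_1$. By (14) with $j=1$, we have $\|x''\|\le C\|\Phi_1x\|$. By (14) with $j=2$, we have $x'=\Phi_2b$ with $\|b\|\le C\|x'\|$. Then
$$\|x'\|^2=\langle\Phi_2^*x,b\rangle\le C\|\Phi_2^*x\|\,\|x'\|.$$
Hence $\|x\|^2\le C^2\big(\|\Phi_1x\|^2+\|\Phi_2^*x\|^2\big)$. $\square$

## 5. Proof of Main Theorem

As in [10], changing the exponent affects only terms of lower order. The parameter $\tau$ lets us make these terms small in norm, so the Gram operator stays invertible. This is what yields polynomial coefficients in (1) even when $M$ is not graded.

*Proof of Main Theorem, parts (a) and (b).* We may assume $M\neq0$. Let $f_1,\dots,f_L$ be the columns of $\Phi_1$.

The Wronskian generators of the dilated module $\{g(R\,\cdot):g\in M\}$, formed from the dilated basis, are $R^{|B|}f_B(R\,\cdot)$. The limit modules of this module at $p$ are those of $M$ at $Rp$. By Proposition 4, it therefore suffices to prove (1) for every $\alpha\in\mathbb R$ when $M$ is transversal at every point of $\partial\mathbb B$.

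Choose an integer $k\ge1$ with $\alpha+k\ge\gamma_0$, and put $\gamma=\alpha+2k$. For $j=1,2$, the Leibniz rule gives
$$T_j:=\Lambda_\tau^k\,\Phi_j\,\Lambda_\tau^{-k}=\Phi_j+\sum_{l=1}^k\binom kl(\mathcal N^l\Phi_j)\,\Lambda_\tau^{-l}.$$
By (8), multiplication by $\mathcal N^l\Phi_j$ is bounded from $E^j_{\gamma-l}$ to $E^{j-1}_\gamma$. Since $\gamma-l\ge\gamma_0$, Proposition 5 shows that the norm of $\Lambda_\tau^{-l}:E^j_\gamma\to E^j_{\gamma-l}$ tends to zero. Thus $T_j:E^j_\gamma\to E^{j-1}_\gamma$ is bounded and tends to $\Phi_j$ in norm as $\tau\to\infty$.

By Theorem 7 we can fix $\tau$ and $c>0$ so that
$$T_1^*T_1+T_2T_2^*\ge c^2I .$$
In particular $\|T_1x\|\ge c\|x\|$ for $x\perp\operatorname{Ran}T_2$. Since $T_1T_2=0$, it follows that
$$\operatorname{dist}(x,\operatorname{Ran}T_2)\le c^{-1}\|T_1x\|,\qquad x\in E^1_\gamma. \tag{18}$$

Let $0\ne h\in M$, and write $h=\Phi_1b$ with a polynomial vector $b$. Apply (18) to $x=\Lambda_\tau^kb$, for which $T_1x=\Lambda_\tau^kh$. Polynomials are dense in $E^2_\gamma$, so there is a polynomial vector $y$ with
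$$\|\Lambda_\tau^kb-T_2y\|_{1,\gamma}\le2c^{-1}\|\Lambda_\tau^kh\|_{0,\gamma}\le C\|h\|_\alpha .$$
Put $a:=b-\Phi_2\Lambda_\tau^{-k}y$. This is a polynomial vector with $\sum a_if_i=h$ and $\|\Lambda_\tau^ka\|_{1,\gamma}\le C\|h\|_\alpha$.

Let $x_i$ be obtained from $\Lambda_\tau^ka$ by setting all components except the $i$-th equal to zero. Then $T_1x_i=\Lambda_\tau^k(a_if_i)$. Because $\Omega_1$ is diagonal, $\|x_i\|_{1,\gamma}\le\|\Lambda_\tau^ka\|_{1,\gamma}$. Therefore
$$\|a_if_i\|_\alpha\le C\|T_1x_i\|_{0,\gamma}\le C'\|h\|_\alpha,\qquad i=1,\dots,L,$$
which is (1). $\square$

The same argument gives constants that do not depend on the module.

**Theorem 8.** *Fix $d$, $r$, $m_0$, $\alpha$ and positive integers $n_1,\dots,n_d$. Consider all submodules $M\subset\mathcal P^r$ that are invariant under $\sum n_jz_j\partial_j$ and generated by elements of degree at most $m_0$. The number of the generators in (1), their degrees and the constant $C$ can all be bounded independently of $M$.*

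*Proof.* We use two classical bounds.

First, a submodule of $\mathcal P^r$ generated in degrees at most $m_0$ has a Gröbner basis, for a fixed order refining the degree, whose degrees are bounded in terms of $d,r,m_0$. This is proved for ideals in [9]. For modules, regard the basis vectors as new variables and add their pairwise products to the ideal. Hence only finitely many functions $H$ occur.

Second, the kernel of a polynomial matrix is generated in degrees bounded in terms of $d$ and the size and degree of the matrix [11].

By induction on $j\le d+3$, there are only finitely many possibilities for the ranks $r_j$, the shifts, and the functions $H$ of the modules $M_j$. So we may fix all of these data. The bounds in Proposition 2, and hence those in (8)–(10) and Proposition 5, are then independent of $M$.

The proofs of Corollary 3 and Proposition 4(a) remain valid when $M$ depends on $\nu$: the first uses only Proposition 2, and the second only the fixed vector field. So we may let $M$ depend on $\nu$ in the proof of Proposition 6, and its constants are uniform too. All constants in Theorem 7 and in the preceding proof, including $k$ and $\tau$, were obtained from these. $\square$

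## 6. The case of a tangent curve

It remains to prove (c). We exclude even the *approximate* stable division property of [1]. There the bound in (1) is kept, but $\sum a_if_i$ only has to approximate $h$ in norm to any prescribed accuracy. The example is a curve that touches the sphere along an arc on which the normal direction is algebraic but not rational.

**Theorem 9.** *For $d\ge4$ there is a smooth irreducible rational curve $Y\subset\mathbb C^d$ whose ideal $I$ does not have the approximate stable division property in $A^2_\alpha$ for any $\alpha>-d-1$.*

*Proof.* For small real $\varepsilon\ne0$ put
$$D(t,s):=t^2s^2+3ts-4+\varepsilon(t+s).$$
As a quadratic in $s$, this polynomial has coprime coefficients, and its discriminant has degree three in $t$. So $D$ is irreducible.

For $\varepsilon=0$, the coefficient matrix of $D^2$ is $\operatorname{diag}(16,-24,1,6,1)$. For small $\varepsilon$ it is real symmetric with the same signature. Hence
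$$D(t,s)^2=\sum_{j=1}^4q_j(t)q_j(s)-q_0(t)q_0(s)$$
for some basis $q_0,\dots,q_4$ of the real polynomials of degree at most $4$.

Let $Y\subset\mathbb C^4\subset\mathbb C^d$ be the affine part of the rational normal quartic $[q_0:\dots:q_4]$. It is smooth, and its parametrization $z(t)=(q_1(t),\dots,q_4(t))/q_0(t)$ is injective. We have
$$\langle z(t),z(\bar s)\rangle=1+\frac{D(t,s)^2}{q_0(t)q_0(s)}. \tag{19}$$
The set $\Sigma=\{t:D(t,\bar t)=0\}$ separates $0$ from $\infty$, so it is infinite. The polynomial $q_0$ has no zero on $\Sigma$, since all the $q_j$ would vanish there. By (19),
$$|z(t)|=1,\qquad\langle\dot z(t),z(t)\rangle=0\qquad(t\in\Sigma). \tag{20}$$

Let $0\ne f\in I$. Let $f_m(t;X)$ be the first homogeneous part of $f(z(t)+X)$ that is not identically zero in $t$; its degree is some $m\ge1$. We claim that for all but finitely many $t\in\Sigma$,
$$f_m(t;\cdot)\ \text{ is not a scalar multiple of }\ \langle\,\cdot\,,z(t)\rangle^m. \tag{21}$$

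Suppose not. The forms $f_m(t;\cdot)$ and $\langle\,\cdot\,,z(\bar s)\rangle^m$ depend rationally on $(t,s)$, and they are linearly dependent at infinitely many points of the irreducible curve $D=0$. So they are dependent wherever they are defined on it. For generic $t$, we have $f_m(t;\cdot)\neq0$, and $D(t,\cdot)$ has two distinct roots $s_1,s_2$ at which $q_0\ne0$. The vectors $z(\bar s_1)$ and $z(\bar s_2)$ must then be proportional. By (19), both have inner product $1$ with $z(t)$, so they are equal. This contradicts injectivity and proves the claim.

Now let $f_1,\dots,f_L$ be any nonzero elements of $I$. Choose $t\in\Sigma$ at which (21) holds for all of them. After a unitary change of coordinates, $p:=z(t)=(1,0,\dots,0)$. Write $z=(z_1,z')$ and $u=1-z_1$, and give $u$ weight $2$ and each coordinate of $z'$ weight $1$. Put $\sigma=d+1+\alpha>0$ and
$$x_\delta(\zeta):=\big(1-\delta(1+\zeta_1),\sqrt\delta\,\zeta'\big),\qquad|\zeta|\le\tfrac12 .$$
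For small $\delta>0$ we have $\rho(x_\delta(\zeta))\ge\delta/2$. The reproducing kernel estimate $|g(z)|\le C\|g\|_\alpha\,\rho(z)^{-\sigma/2}$ therefore gives
$$\sup_{|\zeta|\le1/2}|g(x_\delta(\zeta))|\le C\delta^{-\sigma/2}\|g\|_\alpha. \tag{22}$$

Let $f$ be one of the $f_i$, with $m$ as above. By (21), its expansion in $(u,z')$ contains a monomial of weight less than $2m$. Every pure power of $u$ in it has weight at least $2m$. So the part $f^0$ of lowest weight $\mu$ vanishes on $z'=0$, and
$$\delta^{-\mu/2}f(x_\delta(\zeta))\to f^0(1+\zeta_1,\zeta')\qquad(\delta\to0).$$
The limit is a nonzero polynomial vanishing at $\zeta=0$. By Hurwitz's theorem, $f\circ x_\delta$ has zeros tending to $0$. Every multiple of $f$ vanishes at these points, so (22) and Cauchy's estimate yield
$$\sup\{|g((1-\delta)p)|:g\in\mathcal Pf,\ \|g\|_\alpha\le1\}=o(\delta^{-\sigma/2}).$$
If $f_1,\dots,f_L$ gave approximate stable division, it would follow that
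$$\sup\{|h((1-\delta)p)|:h\in\overline I,\ \|h\|_\alpha\le1\}=o(\delta^{-\sigma/2}), \tag{23}$$
where $\overline I$ is the closure of $I$ in $A^2_\alpha$.

We show that (23) is false. By (20), $du$ is conormal to the smooth curve $Y$ at $p$. So there is $h_0\in I$ with $h_0=u+O(|z-p|^2)$. All monomials of $h_0$ in $(u,z')$ have weight at least $2$. For a large fixed integer $n$, put
$$h_\delta:=h_0\,\ell_\delta^{-n},\qquad\ell_\delta:=1-(1-\delta)z_1 .$$
Since $\ell_\delta^{-n}$ is holomorphic near $\overline{\mathbb B}$, we have $h_\delta\in\overline I$. Also $|h_\delta((1-\delta)p)|\ge c\,\delta^{1-n}$.

For fixed $\beta$, we have $\|z_1^kz'^\beta\|_\alpha^2\le C(k+1)^{1-\sigma-|\beta|}$. Hence, whenever $2l>\sigma+|\beta|$,
$$\|z'^\beta\ell_\delta^{-l}\|_\alpha^2\le C\sum_{k\ge0}(k+1)^{2l-1-\sigma-|\beta|}(1-\delta)^{2k}\le C\delta^{\sigma+|\beta|-2l}.$$
Substituting $u=(\ell_\delta-\delta)/(1-\delta)$, we obtain, for $n$ large,
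$$\|u^jz'^\beta\ell_\delta^{-n}\|_\alpha\le C\delta^{\sigma/2+j+|\beta|/2-n}$$
for each monomial $u^jz'^\beta$ of $h_0$. Thus $\|h_\delta\|_\alpha\le C\delta^{\sigma/2+1-n}$, and
$$|h_\delta((1-\delta)p)|\ge c'\delta^{-\sigma/2}\|h_\delta\|_\alpha .$$
This contradicts (23). Theorem 9, and with it part (c) of the Main Theorem, follows. $\square$

By [7, Theorem 1.1], the closure of this ideal in $H^2_d$ is nevertheless essentially normal. We have not determined whether exceptional radii can occur for $d=2$ or $d=3$.

## References

[1] S. Biswas, O. M. Shalit: *Stable division and essential normality: the non-homogeneous and quasi homogeneous cases,* Indiana Univ. Math. J. **67** (2018), 169–185.

[2] J. Bochnak, M. Coste, M.-F. Roy: *Real algebraic geometry,* Springer, Berlin, 1998.

[3] L. Boutet de Monvel, V. Guillemin: *The spectral theory of Toeplitz operators,* Ann. Math. Studies, vol. 99, Princeton University Press, Princeton, 1981.

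[4] C. Bruce, A. Dor-On: *A proof of the Arveson–Douglas conjecture,* preprint, 2026, arXiv:2611.37464.

[5] J.-P. Demailly: *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète,* Ann. Sci. École Norm. Sup. **15** (1982), 457–511.

[6] L. Ding, X. Fang, X. Tang: *The homogeneous Arveson–Douglas theorem,* preprint, 2026, arXiv:2611.41335.

[7] L. Ding, X. Fang, X. Tang: *Essential normality and Schatten estimates for polynomial submodules of the Drury–Arveson shift,* preprint, 2026, arXiv:2612.05981.

[8] A. Douady: *Le problème des modules pour les sous-espaces analytiques compacts d'un espace analytique donné,* Ann. Inst. Fourier **16** (1966), 1–95.

[9] T. W. Dubé: *The structure of polynomial ideals and Gröbner bases,* SIAM J. Comput. **19** (1990), 750–773.

[10] M. Engliš, J. Eschmeier: *Geometric Arveson–Douglas conjecture,* Adv. Math. **274** (2015), 606–630.

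[11] G. Hermann: *Die Frage der endlich vielen Schritte in der Theorie der Polynomideale,* Math. Ann. **95** (1926), 736–788.

[12] L. Hörmander: *Generators for some rings of analytic functions,* Bull. Amer. Math. Soc. **73** (1967), 943–949.

[13] L. Hörmander: *The analysis of linear partial differential operators II,* Springer, Berlin, 1983.

[14] M. Kennedy: *Essential normality and the decomposability of homogeneous submodules,* Trans. Amer. Math. Soc. **367** (2015), 293–311.

[15] O. M. Shalit: *Stable polynomial division and essential normality of graded Hilbert modules,* J. London Math. Soc. **83** (2011), 273–289.

[16] J. L. Taylor: *A joint spectrum for several commuting operators,* J. Funct. Anal. **6** (1970), 172–191.

[17] Y. Wang: *Essential normality — a unified approach in terms of local decompositions,* Proc. London Math. Soc. **119** (2019), 1388–1429.
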